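\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,a4wide}

\title{Derivations and automorphism group of $U_q^+(\mathfrak g)$\\ for a Kac--Moody algebra $\mathfrak g$.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{rem}[theo]{Remark}

\newcommand{\fin}{$\blacksquare$\medskip}
\newcommand{\preuve}{\noindent\textit{Proof.} }
\newcommand{\K}{\mathbb K}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bq}{\mathbf q}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\aut}{\mathrm{Aut}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\step}[1]{\medskip\noindent$\bullet$ #1}

\begin{document}
\maketitle

\begin{abstract}
Let $\mathfrak g$ be a symmetrizable Kac--Moody algebra whose Dynkin diagram has no isolated vertex, and let $q$ be a non-zero element of an arbitrary field which is not a root of unity. We prove that every automorphism of $U_q^+(\mathfrak g)$ is obtained by rescaling and permuting the Chevalley generators. This statement was conjectured by Andruskiewitsch and Dumas for finite dimensional simple $\mathfrak g$, and proved by Launois in type $B_2$ and by Yakimov in all finite types. Our result covers the affine and indefinite types. It also holds for all multiparameter versions of these algebras, and for the isomorphisms between them. The main step is to show that, in infinite type, every derivation is the sum of an inner derivation and a diagonal one.
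\end{abstract}

\begin{center}\large\textbf{Introduction}\end{center}

The enveloping algebra of the positive part of a simple Lie algebra has many automorphisms, and some of them are wild already in type $A_2$ (see \cite{Al}). The quantum case is very different. Let $\K$ be a field and let $q\in\K^*$ be an element which is not a root of unity. Andruskiewitsch and Dumas conjectured (see \cite[Problem 1]{AD}) that, if $\mathfrak g$ is a finite dimensional simple Lie algebra of rank $r\geq2$, then
\begin{equation}\label{conj}
\aut(U_q^+(\mathfrak g))\simeq(\K^*)^r\rtimes\Gamma,
\end{equation}
where $\Gamma$ is the symmetry group of the Dynkin diagram. Type $A_2$ is due to Alev and Dumas \cite{AlD} and to Caldero \cite{Ca}, type $B_2$ to Launois \cite{La}, and type $A_3$ to Launois and Lopes \cite{LL}. Yakimov \cite{Ya} then proved the whole conjecture, and treated cocycle twists under restrictions on the parameters. Goodearl and Yakimov \cite{GY2} extended his method to a large class of iterated Ore extensions satisfying a saturation condition.

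The proofs of \cite{Ya,GY2} rest on an embedding of the algebra in a quantum torus of finite rank. When $\mathfrak g$ is an infinite dimensional Kac--Moody algebra, $U_q^+(\mathfrak g)$ has infinite Gelfand--Kirillov dimension and there is no such embedding. To our knowledge, its automorphism group has not been determined even for $\widehat{\mathfrak{sl}}_2$.

The aim of this paper is to prove (\ref{conj}) for every symmetrizable Kac--Moody algebra whose diagram has no isolated vertex. We work with a larger family. Let $\bq=(q_{ij})_{i,j\in I}$ be a finite matrix with entries in $\K^*$, such that no $q_{ii}$ is a root of unity and $q_{ij}q_{ji}=q_{ii}^{a_{ij}}$ for a generalized Cartan matrix $A=(a_{ij})$. Denote by $U_\bq^+$ the algebra generated by elements $E_i$ $(i\in I)$ subject to the corresponding quantum Serre relations. The algebra $U_q^+(\mathfrak g)$ is the case $q_{ij}=q^{d_ia_{ij}}$, where the positive integers $d_i$ symmetrize $A$. We obtain the following results.
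\begin{itemize}
\item If the diagrams have no isolated vertex, then every isomorphism $U_\bq^+\to U_{\bq'}^+$ sends each generator to a scalar multiple of a generator (Theorem \ref{main}). There is no other condition on $\K$, on $A$ or on the parameters.
\item If $A$ has no component of finite type, then the center of $U_\bq^+$ is $\K$, and its first Hochschild cohomology group has dimension $|I|$ (Theorem \ref{HH}).
\end{itemize}
The derivations of $U_q^+(\mathfrak g)$ in finite type and characteristic $0$ were computed by Launois, Lopes and Oppong \cite{LLO}. For the classical Lie algebra $\mathfrak n^+$ in the Kac--Moody case, see Morita and Zhao \cite{MZ}. The isomorphism (\ref{conj}) fails if there is an isolated vertex, and in type $B_2$ it fails at every root of unity (Remark \ref{sharp}).

As in \cite{Ya}, we reduce the problem to unipotent automorphisms, and as in \cite{LL}, we study these through derivations. In infinite type, we regard $U_\bq^+$ as a dual Verma module and show that homogeneous derivations of non-zero weight are inner. A unipotent automorphism is therefore inner in a completion, so it preserves all graded ideals. It then acts on the images of the Feigin homomorphisms. These images contain enough normal elements to force it to be the identity. For the components of finite type, we give a short argument with valuations. It is a variant of Yakimov's rigidity theorem for quantum tori which does not need the saturation hypothesis.

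\section{$U_\bq^+$ and some related modules.}

This section fixes the notation and collects the tools that we need. They are well known when $q$ is an indeterminate. We give proofs because our field and our parameters are arbitrary.

\subsection{Basics on $U_\bq^+$.}

Let $\bq$ and $A$ be as in the introduction, and set $q_i:=q_{ii}$. Two distinct vertices $i,j\in I$ are \emph{neighbours} if $a_{ij}\neq0$. A connected component of $I$ is of \emph{infinite type} if its Cartan matrix is not of finite type.

Set $Q=\bigoplus_i\Z\alpha_i$ and $Q_+=\bigoplus_i\N\alpha_i$, where $0\in\N$. We write $\gamma\leq\gamma'$ if $\gamma'-\gamma\in Q_+$. For $\gamma=\sum_jc_j\alpha_j$ and $C\subseteq I$, set
$$\hgt(\gamma)=\sum_jc_j,\qquad\gamma_C=\sum_{j\in C}c_j\alpha_j,\qquad\langle\gamma,i\rangle=\sum_ja_{ij}c_j.$$
Let $\chi$ be the bicharacter of $Q$ with $\chi(\alpha_i,\alpha_j)=q_{ij}$. Thus $\chi(\alpha_i,\gamma)\chi(\gamma,\alpha_i)=q_i^{\langle\gamma,i\rangle}$. We will use the following part of the classification of Cartan matrices (see \cite[Theorem 4.3]{Kac}).
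\begin{itemize}
\item[(V)] If $I$ is connected of infinite type, and if $\gamma\in Q_+$ satisfies $\langle\gamma,i\rangle\geq0$ for all $i$, then $\langle\gamma,i\rangle=0$ for all $i$.
\end{itemize}

Let $F$ be the free algebra on the $E_i$, graded by $Q$ with $E_i$ of weight $\alpha_i$. The \emph{degree} of a homogeneous element is the height of its weight. When a homogeneous element appears as an argument of a character of $Q$ or of $\chi$, it stands for its weight. Let $L_i$ and $R_i$ be left and right multiplication by $E_i$. For $i\neq j$, set
$$P_{ij}(X,Y)=\prod_{k=0}^{-a_{ij}}(X-q_{ij}q_i^kY),\qquad S_{ij}=P_{ij}(L_i,R_i)E_j.$$
Then $U=U_\bq^+$ is the quotient of $F$ by the ideal generated by the Serre elements $S_{ij}$. We denote by $\varepsilon:U\to\K$ the augmentation, and by $D_i$ the derivation with $D_i(E_j)=\delta_{ij}E_j$. The following facts are read off from the presentation.
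\begin{itemize}
\item[(R1)] A homogeneous polynomial $P$ satisfies $P(L_i,R_i)E_j=0$ in $U$ if and only if $P_{ij}$ divides $P$.
\item[(R2)] The roots of $P_{ij}(X,1)$ are simple, and form a geometric progression from $q_{ij}$ to $q_{ji}^{-1}$. By the $q$-binomial theorem, all the coefficients of $P_{ij}$ are non-zero.
\item[(R3)] The opposite algebra of $U_\bq^+$ is $U_{\bq^t}^+$, where $\bq^t$ is the transpose of $\bq$.
\item[(R4)] For $C\subseteq I$, the subalgebra $U_C$ generated by the $E_i$ $(i\in C)$ is the algebra attached to the corresponding submatrix of $\bq$. If $C$ is a component, then multiplication $U_{I\setminus C}\otimes U_C\to U$ is bijective, and $xb=\chi(x,b)bx$ for homogeneous $x\in U_C$ and $b\in U_{I\setminus C}$.
\end{itemize}

Give $F\otimes F$ the product $(a\otimes b)(c\otimes d)=\chi(b,c)\,ac\otimes bd$. Then $F$ is a braided Hopf algebra with $\Delta(E_i)=E_i\otimes1+1\otimes E_i$, and its antipode is
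\begin{equation}\label{antipode}
\mathcal S(E_{i_1}\cdots E_{i_n})=(-1)^n\prod_{k<l}q_{i_ki_l}\;E_{i_n}\cdots E_{i_1}.
\end{equation}
The $S_{ij}$ are primitive (see \cite[Lemma A.1]{AS}; this is a $q$-binomial identity, valid over any field). Hence $U$ is a braided Hopf algebra too. Define operators $\partial_i$ and $\partial_i'$, on $F$ and on $U$, by letting $E_i\otimes\partial_i(x)$ and $\partial'_i(x)\otimes E_i$ be the components of $\Delta(x)$ in $E_i\otimes F$ and $F\otimes E_i$. Then $\partial_i(E_j)=\partial'_i(E_j)=\delta_{ij}$ and
$$\partial_i(xy)=\partial_i(x)y+\chi(x,\alpha_i)x\partial_i(y),\qquad\partial'_i(xy)=\chi(\alpha_i,y)\partial'_i(x)y+x\partial'_i(y).$$
Since $S_{ij}$ is primitive, it is killed in $F$ by all the $\partial_k$ and $\partial'_k$.

\subsection{The modules $M(\vartheta)$.}

Let $\vartheta:Q\to\K^*$ be a character. Set $\vartheta_i=\vartheta(\alpha_i)$ and $\kappa_i(\gamma)=\vartheta_iq_i^{\langle\gamma,i\rangle}$. A \emph{$\vartheta$-module} is a $Q$-graded vector space with operators $e_i$ and $f_i$, of weights $\alpha_i$ and $-\alpha_i$, such that
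\begin{equation}\label{ef}
f_je_i-q_{ij}e_if_j=\delta_{ij}(1-\kappa_i(\gamma))\quad\mbox{on vectors of weight }\gamma.
\end{equation}
On any $Q$-graded $U$-bimodule, we define operators $e_i$ by
\begin{equation}\label{ad}
e_ix=E_ix-\vartheta_i\chi(\alpha_i,x)\,xE_i.
\end{equation}
The product rule for $\partial_j$ shows that $U$, with these $e_i$ and with $f_i=\partial_i$, is a $\vartheta$-module. We denote it by $M(\vartheta)$. This is the usual realization of a dual Verma module on $U$.

The next lemma is the representation theory of $U_q(\mathfrak{sl}_2)$. It only involves $e_i$ and $f_i$.

\begin{lem}\label{sl2}
Let $y\neq0$ be a vector of weight $\gamma$ in a $\vartheta$-module.
\begin{enumerate}
\item Assume that $e_iy=0$. For $n\geq1$ we have $e_if_i^ny=c_nf_i^{n-1}y$, where the scalar $c_n$ vanishes exactly when $\kappa_i(\gamma)=q_i^{n-1}$. So, if $f_i^ny\neq0=f_i^{n+1}y$, then $\kappa_i(\gamma)=q_i^n$.
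\item Assume that $f_iy=0$. For $n\geq1$ we have $f_ie_i^ny=c'_ne_i^{n-1}y$, where the scalar $c'_n$ vanishes exactly when $\kappa_i(\gamma)=q_i^{1-n}$. So, if $e_i^ny\neq0=e_i^{n+1}y$, then $\kappa_i(\gamma)=q_i^{-n}$.
\item Assume that $e_i$ and $f_i$ are locally nilpotent. Then $\kappa_i(\gamma)=q_i^n$ for some $n\in\Z$, and $\gamma-k\alpha_i$ is a weight for every integer $k$ between $0$ and $n$.
\end{enumerate}
\end{lem}
\preuve An induction using (\ref{ef}) gives
$$c_n=(q_i^{-1}+\dots+q_i^{-n})(\kappa_i(\gamma)q_i^{1-n}-1),\qquad c'_n=(1+\dots+q_i^{n-1})(1-\kappa_i(\gamma)q_i^{n-1}).$$
This proves the first two points. In the third, $y$ lies in a finite dimensional graded subspace stable under $e_i$ and $f_i$, so $\gamma$ is a weight of one of its simple graded subquotients. By the first point, the weights of this subquotient are $\gamma',\gamma'-\alpha_i,\dots,\gamma'-p\alpha_i$, with $\kappa_i(\gamma')=q_i^p$. The result follows. \fin

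For $y\in F$, let $y(e)$ be the operator obtained by substituting $e_i$ for $E_i$.

\begin{lem}\label{serre}
Let $S$ be a Serre element.
\begin{enumerate}
\item The operators (\ref{ad}) satisfy $S(e)=0$ on every $Q$-graded $U$-bimodule.
\item If operators $e_i$ $(i\in I)$ and one operator $f_k$ satisfy (\ref{ef}), then $f_kS(e)=\chi(S,\alpha_k)S(e)f_k$.
\end{enumerate}
\end{lem}
\preuve Write $e_i=L_i+\widetilde R_i$. We have $\widetilde R_jL_i=q_{ji}L_i\widetilde R_j$, so $E_i\otimes1\mapsto L_i$ and $1\otimes E_i\mapsto\widetilde R_i$ define an action of $F\otimes F$. As $S$ is primitive, $S(e)=S(L)+S(\widetilde R)$. The first term is left multiplication by $S$. By (\ref{antipode}), the second is, up to a scalar on each weight space, right multiplication by $\mathcal S(S)=-S$. Both vanish.

For the second point, let $y\in F$ have weight $\nu$. Moving $f_k$ through each word of $y$ by (\ref{ef}), we find that, on vectors of weight $\gamma$,
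$$f_k\,y(e)-\chi(\nu,\alpha_k)\,y(e)f_k=(\partial_ky)(e)-\kappa_k(\gamma)\chi(\nu-\alpha_k,\alpha_k)\,(\partial'_ky)(e).$$
For $y=S$, the right-hand side is zero. \fin

\subsection{$U_\bq^+$ as a Nichols algebra.}

The following is the quantum version of the theorem of Gabber and Kac \cite{GK}. For $q$ an indeterminate, see \cite[33.1]{Lu}.

\begin{prop}\label{GK}
The only elements of $U$ killed by all the $\partial_i$ are the scalars.
\end{prop}
\preuve By (R4) we may assume that $I$ is connected. Suppose that $x\neq0$ is killed by all the $\partial_i$ and has weight $\beta=\sum_i\beta_i\alpha_i\neq0$, with $\hgt(\beta)$ minimal. Then $\hgt(\beta)\geq2$. Coassociativity gives $(\partial_i\otimes\id)\Delta(x)=\Delta(\partial_ix)=0$, so $x$ is primitive by minimality. Hence $\partial'_ix=0$ for all $i$, and $\mathcal S^2(x)=x$. By (\ref{antipode}), $\mathcal S^2$ acts on $U_\beta$ by the scalar $\chi(\beta,\beta)\prod_iq_i^{-\beta_i}$. Squaring this scalar, we get
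\begin{equation}\label{casimir}
\prod_iq_i^{\beta_i(\langle\beta,i\rangle-2)}=1.
\end{equation}

Fix $i$, and take $\vartheta$ trivial. Then $e_i(yy')=e_i(y)y'+\chi(\alpha_i,y)ye_i(y')$ and $e_i^{1-a_{ij}}E_j=0$. So $e_i$ is locally nilpotent on the subalgebra $B$ generated by the $e_i^kE_j$ $(j\neq i,\ k\geq0)$. We have $U=\sum_nBE_i^n$. Also $\partial'_iy=0$ implies $\partial'_ie_iy=0$, so $\partial'_iB=0$. It follows that $\partial'_i(yE_i^n)=(1+\dots+q_i^{n-1})yE_i^{n-1}$ for $y\in B$, and so $\ker\partial'_i=B$. Thus $x\in B$, and Lemma \ref{sl2}(2) gives $\langle\beta,i\rangle\leq0$.

The exponents in (\ref{casimir}) are therefore at most $0$, and not all zero. But $q_i^{a_{ij}}=q_j^{a_{ji}}$ and $I$ is connected. So the images of the $q_i$ in $\K^*\otimes_\Z\mathbb Q$ are positive multiples of one non-zero element. This contradicts (\ref{casimir}). \fin

Let $y\mapsto y^\dagger$ be the anti-homomorphism from $F$ to operators which sends $E_i$ to $f_i$.

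\begin{cor}\label{pairing}
The formula $(y,x)\mapsto\varepsilon(y^\dagger x)$ defines a perfect pairing between $(U_{\bq^t}^+)_\beta$ and $(U_\bq^+)_\beta$, for every $\beta$.
\end{cor}
\preuve For $y=E_{j_1}\cdots E_{j_n}$ and $x=E_{i_1}\cdots E_{i_n}$, we have $\varepsilon(y^\dagger x)=\sum_\pi\prod q_{j_lj_k}$. Here $\pi$ runs over the permutations with $i_{\pi(k)}=j_k$ for all $k$, and the product is over the pairs $k<l$ with $\pi(l)<\pi(k)$. This expression is unchanged if we exchange $x$ and $y$ and transpose $\bq$. So the pairing is defined on both quotients, and it is non-degenerate on both sides by Proposition \ref{GK}. \fin

\subsection{Feigin homomorphisms.}\label{feigin}

Let $\bi=(i_1,\dots,i_n)$ be a word in $I$. Consider the quantum affine space generated by $t_1,\dots,t_n$, with $t_kt_l=q_{i_ki_l}t_lt_k$ for $k<l$. The Feigin homomorphism (see \cite{Be,Jo}) maps $U$ to this algebra by $E_i\mapsto\sum_{i_k=i}t_k$. It is the iterated coproduct $U\to U^{\otimes n}$, followed by the projections of the successive factors onto $\K[E_{i_n}],\dots,\K[E_{i_1}]$.

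Its kernel $J_\bi$ is a $Q$-graded ideal, and $U/J_\bi$ is a domain. The coefficient of $t_n^{c_n}\cdots t_1^{c_1}$ in the image of $x$ is $\varepsilon(\partial_{i_1}^{c_1}\cdots\partial_{i_n}^{c_n}x)$ divided by a product of non-zero $q$-factorials. So
\begin{equation}\label{kernel}
x\in J_\bi\iff\varepsilon(\partial_{i_1}^{c_1}\cdots\partial_{i_n}^{c_n}x)=0\mbox{ for all }c_1,\dots,c_n\in\N.
\end{equation}
Thus $J_{\bi'}\subseteq J_\bi$ if $\bi$ is a subword of $\bi'$. By Proposition \ref{GK}, $\bigcap_\bi J_\bi=0$. In particular, $U$ is a domain.

\section{Derivations of $U_\bq^+$.}

As $U$ is finitely generated, every derivation is a finite sum of homogeneous ones. We first exclude some small weights, in all types. We then show that, in infinite type, the other non-zero weights only give inner derivations.

\subsection{Derivations of small weight.}

\begin{lem}\label{small}
Let $i$ be a non-isolated vertex, and let $D$ be a homogeneous derivation with $D(E_l)=0$ for all $l\neq i$. Set $u=D(E_i)$. Then $u=0$ in each of the following cases.
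\begin{enumerate}
\item $u\in U_J$, where $J=\{j\in I\mid a_{ij}=0\}$.
\item $u\in\K E_j$, where $j$ is a neighbour of $i$.
\end{enumerate}
\end{lem}
\preuve Suppose that $u\neq0$.

In the first case, we have $uE_i=\chi(u,\alpha_i)E_iu$ and $D(u)=0$. Applying $D$ gives $\chi(u,\alpha_i)=1$, and so $\chi(\alpha_i,u)=1$. Let $k$ be a neighbour of $i$, and set $P=P_{ik}$ and $t=\chi(\alpha_k,u)$. By Proposition \ref{GK}, a scalar multiple $\rho$ of some product of operators $\partial_j$ $(j\in J)$ satisfies $\rho(u)=1$. For words $x,y$ in $E_i$ and $E_k$, we have $\rho(xuy)=\chi(x,u)xy$. Applying $\rho D$ to the relation $P(L_i,R_i)E_k=0$, we obtain $(P_X+tP_Y)(L_i,R_i)E_k=0$, where $P_X$ and $P_Y$ are the partial derivatives. So $P_X+tP_Y=0$ by (R1). At a root $c$ of $P(X,1)$, we have $P_X(c,1)\neq0$, and Euler's identity gives $P_Y(c,1)=-cP_X(c,1)$. Hence $tc=1$. This is absurd, since there are at least two distinct roots.

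In the second case, we may take $u=E_j$. Let $c\in\{q_{ij},q_{ji}^{-1}\}$. By (R2), there is a homomorphism $\pi$ from $U$ onto the quantum plane $\K\langle x,y\rangle/(xy-cyx)$ which sends $E_i$ to $x$, $E_j$ to $y$, and the other generators to $0$. Write $P_{ij}=(X-cY)\widetilde P$ and $w=E_iE_j-cE_jE_i$. Then $\widetilde P(L_i,R_i)w=0$, $\pi(w)=0$ and $\pi D(w)=(1-c)y^2$. Applying $\pi D$ to the first of these equalities gives $(1-c)\widetilde P(c^2,1)=0$. Whichever factor vanishes, $c^2$ is a root of $P_{ij}(X,1)$.

For $c=q_{ij}$, this means that $q_{ij}=q_i^k$ with $k\geq0$. For $c=q_{ji}^{-1}=q_{ij}q_i^{-a_{ij}}$, it means that $q_{ij}q_i^{-a_{ij}}=q_i^{-k'}$ with $k'\geq0$. Hence $q_i^{k+k'-a_{ij}}=1$, which is impossible because $a_{ij}<0$. \fin

Let $U_{\geq n}$ be the span of the homogeneous elements of degree at least $n$.

\begin{cor}\label{linear}
If $I$ has no isolated vertex, then $D(E_i)\in\K E_i+U_{\geq2}$ for every derivation $D$ and every $i$.
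\end{cor}
\preuve A derivation of weight $-\alpha_i$ or $\alpha_j-\alpha_i$ $(j\neq i)$ kills each $E_l$ with $l\neq i$, for reasons of weight. So it is zero by Lemma \ref{small}. \fin

\subsection{Singular vectors in infinite type.}

\begin{lem}\label{singular}
Assume that $I$ is connected of infinite type, and let $l\in I$. If a homogeneous element $y\in M(\vartheta)$ satisfies $e_je_l^ky=0$ for all $j\neq l$ and $k\geq0$, then $y\in\K$.

In particular, a homogeneous element of $U$ which commutes with each $E_i$ up to a non-zero scalar belongs to $\K$.
\end{lem}
\preuve Assume that $y\neq0$ has weight $\gamma$, and let $j$ be a neighbour of $l$. The $f_i$ are locally nilpotent on $M(\vartheta)$. So, if $e_l^ky\neq0$, Lemma \ref{sl2}(1) shows that $\kappa_j(\gamma+k\alpha_l)=\kappa_j(\gamma)q_j^{ka_{jl}}$ belongs to $q_j^{\N}$. This fails for large $k$. Let $y'$ be the last non-zero term of the sequence $(e_l^ky)$, and let $\gamma'$ be its weight. Then $e_iy'=0$ for all $i$. Hence $\kappa_i(\gamma')=q_i^{n_i}$, where $n_i\geq0$ and $f_i^{n_i+1}y'=0$.

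The submodule generated by $y'$ has all its weights $\leq\gamma'$, and it contains $1$ by Proposition \ref{GK}. So $e_i$ is nilpotent on $1$, and Lemma \ref{sl2}(2) gives $\vartheta_i=q_i^{-m_i}$ with $m_i\geq0$. Thus $\langle\gamma',i\rangle=n_i+m_i\geq0$ for all $i$. By (V), all the $n_i$ vanish. So $y'$ is killed by all the $f_i$, whence $\gamma'=0$ and $\gamma=0$.

For the last statement, choose $\vartheta$ so that the given element is killed by all the $e_i$. \fin

\subsection{Twisted derivations in infinite type.}

\begin{prop}\label{twisted}
Assume that $I$ is connected of infinite type. Let $\psi$ be a character of $Q$, and let $D:U\to U$ be a linear map of weight $\beta$ such that
$$D(xy)=D(x)y+\psi(x)xD(y)$$
for all homogeneous $x,y$. If $\beta\neq0$ and $\beta\neq-\alpha_i$ for all $i$, then $D$ is inner: there exists $a\in U_\beta$ such that $D(x)=ax-\psi(x)xa$.
\end{prop}
\preuve We may assume that $D\neq0$. Define $\vartheta$ by $\vartheta_i=\psi(\alpha_i)^{-1}\chi(\alpha_i,\beta)^{-1}$, so that $\kappa_i(\beta)=\psi(\alpha_i)^{-1}\chi(\beta,\alpha_i)$. Let $v$ be a symbol of weight $\beta$. The free left module $U\oplus Uv$ becomes a graded bimodule if we set $vx=\psi(x)xv+D(x)$. The operators (\ref{ad}) satisfy
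$$x_i:=e_iv=-\psi(\alpha_i)^{-1}D(E_i)\in U.$$
So they preserve $U\oplus\K v$, and they satisfy the Serre relations there by Lemma \ref{serre}(1). It is enough to find $a\in U_\beta$ with $e_i(v-a)=0$ for all $i$, since this says that $D(E_i)=aE_i-\psi(\alpha_i)E_ia$.

\step{Step 1: an auxiliary space.} Fix $l\in I$. Let $N_l=U\oplus\bigoplus_{n\geq0}\K v_n$, where $v_0=v$ and $v_n$ has weight $\beta-n\alpha_l$. Let $f_l$ act by $\partial_l$ on $U$ and by $f_lv_n=v_{n+1}$. Define $e_iv_n$ inductively by requiring (\ref{ef}) to hold for $j=l$. By Lemma \ref{serre}(2), the $e_i$ satisfy the Serre relations on $N_l$. Set
$$X_l=\{y\in N_l\mid e_je_l^ky=0\mbox{ for all }j\neq l\mbox{ and }k\geq0\}.$$
This is a graded subspace, stable under $e_l$. By Lemma \ref{singular}, $X_l\cap U\subseteq\K$.

We claim that $v_n\in X_l$ for large $n$. By the Serre relation $S_{lj}(e)=0$, it is enough to check that $e_je_l^kv_n=0$ for $k\leq-a_{lj}$. This vector has weight $\beta+\alpha_j+(k-n)\alpha_l$. That weight is not in $\beta+\Z\alpha_l$, and for large $n$ it is not in $Q_+$ either. So it is not a weight of $N_l$, and the claim follows.

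\step{Step 2: the case where $\kappa_l(\beta)\notin q_l^{\N}$ for some $l$.} By Lemma \ref{sl2}(1), applied in $N_l/U$, the vector $e_l^nv_n$ is a non-zero multiple of $v$ modulo $U$. Hence $X_l$ contains $v-a$ for some $a\in U_\beta$. This vector is killed by $e_j$ for $j\neq l$. Also $e_l(v-a)$ lies in $X_l\cap U$ and has weight $\beta+\alpha_l\neq0$, so it vanishes. Thus $D$ is inner.

\step{Step 3: the case where $\vartheta_l^{-1}\notin q_l^{\N}$ for some $l$.} The map $D'(x)=\psi(x)^{-1}D(x)$ is a twisted derivation of the opposite algebra $U_{\bq^t}^+$, with character $\psi^{-1}$. For $D'$, the scalar which plays the role of $\kappa_l(\beta)$ is $\psi(\alpha_l)\chi(\alpha_l,\beta)=\vartheta_l^{-1}$. So $D'$ is inner by Step 2, and therefore $D$ is inner.

\step{Step 4: the remaining case.} Now $\kappa_i(\beta)=q_i^{n_i}$ and $\vartheta_i=q_i^{-m_i}$ with $n_i,m_i\geq0$. Hence $\langle\beta,i\rangle=n_i+m_i\geq0$ for all $i$. As $D\neq0$, we have $\beta+\alpha_j\in Q_+$ for some $j$. If $\beta$ were not in $Q_+$, we would have $\langle\beta,j\rangle<0$. So $\beta\in Q_+$, and (V) gives
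$$\langle\beta,i\rangle=0\quad\mbox{and}\quad\kappa_i(\beta)=1\quad\mbox{for all }i.$$

For each $l$, Lemma \ref{sl2}(1) now shows that $e_l^{n-1}v_n$ is a non-zero multiple of $v_1$ modulo $U$, and that $e_lv_1\in U$. So $X_l$ contains $v_1-b_l$ for some $b_l\in U_{\beta-\alpha_l}$. The vector $e_l(v_1-b_l)$ lies in $X_l\cap U$ and has weight $\beta\neq0$, so it vanishes. Hence $e_ib_l=e_iv_1=q_{il}^{-1}\partial_lx_i$ for all $i$ and $l$. This says exactly that $N=U\oplus\K v$ becomes a $\vartheta$-module if we set $f_lv=b_l$.

The graded dual of $N$, with the transposes of $f_i$ and $e_i$ in the roles of $e_i$ and $f_i$, is a $\vartheta$-module for $\bq^t$. Let $S$ be a Serre element for $\bq^t$, of weight $\nu=(1-a_{ij})\alpha_i+\alpha_j$. By Lemma \ref{serre}(2), applied to the dual, the operator $S^\dagger$ on $N$ commutes with each $e_k$ up to a non-zero scalar. It kills $U$ by Corollary \ref{pairing}. Since $e_kv\in U$, the element $S^\dagger v\in U$ is killed by all the $e_k$. So it is a scalar, by Lemma \ref{singular}. But its weight $\beta-\nu$ is non-zero, because $\langle\nu,i\rangle=2-a_{ij}>0=\langle\beta,i\rangle$. Thus $S^\dagger$ vanishes on $N$.

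It follows that $y\mapsto\varepsilon(y^\dagger v)$ is a well-defined linear form on $(U_{\bq^t}^+)_\beta$. By Corollary \ref{pairing}, it equals $y\mapsto\varepsilon(y^\dagger a)$ for some $a\in U_\beta$. By the same corollary, $f_l(v-a)=0$ for all $l$. Since $\kappa_i(\beta)=1$, relation (\ref{ef}) shows that $e_i(v-a)\in U_{\beta+\alpha_i}$ is killed by all the $f_l$. So it is zero by Proposition \ref{GK}. \fin

\subsection{The first Hochschild cohomology group.}

We return to an arbitrary diagram.

\begin{prop}\label{inner}
Let $C$ be a component of infinite type. Every derivation $D$ of $U$ whose weight $\beta$ satisfies $\beta_C\neq0$ is of the form $x\mapsto ax-xa$, with $a\in U_\beta$.
\end{prop}
\preuve If $\beta_C=-\alpha_i$, then $D(E_l)=0$ for $l\neq i$ and $D(E_i)\in U_{I\setminus C}$. So $D=0$ by Lemma \ref{small}(1).

Otherwise, let $b$ run over a homogeneous basis of $U_{I\setminus C}$. For $x\in U_C$, write $D(x)=\sum_bbD_b(x)$ with $D_b(x)\in U_C$. By (R4), $D_b$ is a twisted derivation of $U_C$, of weight $\beta_C$ and character $\chi(\cdot,b)$. Proposition \ref{twisted} provides elements $a_b$, and $a=\sum_bba_b$ satisfies $D(x)=ax-xa$ on $U_C$. So we may assume that $D$ vanishes on $U_C$.

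Let $j\notin C$, and write $D(E_j)=\sum_bby_b$, where $y_b\in U_C$ has weight $\beta_C$. Applying $D$ to $E_jE_i=q_{ji}E_iE_j$ $(i\in C)$ shows that each $y_b$ commutes with each such $E_i$ up to a non-zero scalar. So $y_b=0$ by Lemma \ref{singular}, and $D=0$. \fin

\begin{theo}\label{HH}
If all the components of $I$ are of infinite type, then the center of $U$ is $\K$ and
$$\mathrm{Der}(U)=\mathrm{InnDer}(U)\oplus\bigoplus_{i\in I}\K D_i.$$
\end{theo}
\preuve The statement on the center follows from Lemma \ref{singular} and (R4). Derivations of non-zero weight are inner by Proposition \ref{inner}. Those of weight $0$ are the linear combinations of the $D_i$, and an inner derivation has no component of weight $0$. \fin

\section{Unipotent automorphisms of $U_\bq^+$.}

An automorphism $\varphi$ of a finitely generated connected $\N$-graded algebra is \emph{unipotent} if, for every homogeneous $x$, the element $\varphi(x)-x$ only has components of degree greater than that of $x$. Its inverse is then unipotent too. In this section we show that $U$ has no unipotent automorphism other than the identity, provided that $I$ has no isolated vertex. We will use the following observation three times.

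\begin{lem}\label{degree}
Let $\varphi$ be a unipotent automorphism of a finitely generated connected graded domain $R$, and let $y\neq0$ be homogeneous. If $\varphi(y)\in Ry$ or $\varphi(y)\in yR$, then $\varphi(y)=y$.
\end{lem}
\preuve If $\varphi(y)=ry$, then $y=\varphi^{-1}(r)\varphi^{-1}(y)$. The top degree of $\varphi^{-1}(y)$ is at least the degree of $y$, so $\varphi^{-1}(r)$ is a scalar. Hence $r$ is a scalar, and $r=1$. The other case is symmetric. \fin

\subsection{Normal elements of $U/J_\bi$.}

Let $m\in\N^I$, and let $\vartheta^m$ be the character with $\vartheta^m(\alpha_i)=q_i^{-m_i}$. Set $h_i(\gamma)=m_i-\langle\gamma,i\rangle$. Given a word $\bi=(i_1,\dots,i_n)$, define
$$\gamma_0=0,\qquad b_k=\max(0,h_{i_k}(\gamma_{k-1})),\qquad\gamma_k=\gamma_{k-1}+b_k\alpha_{i_k},$$
and set $\gamma(\bi,m)=\gamma_n$. The element $\Omega$ below is an extremal quantum minor, and the proof is the usual argument with Demazure modules (compare \cite{Be,Jo}).

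\begin{prop}\label{normal}
There exists $\Omega\in U\setminus J_\bi$, of weight $\gamma(\bi,m)$, such that
$$x\Omega\equiv\vartheta^m(x)\chi(x,\Omega)\,\Omega x\pmod{J_\bi}\quad\mbox{for all homogeneous }x\in U.$$
\end{prop}
\preuve Let $V$ be the submodule of $M(\vartheta^m)$ generated by $1$. It is spanned by the images of $1$ under words in the $e_i$. The vector $e_i^{m_i+1}1$ is killed by all the $f_j$, by Lemma \ref{sl2}(2), so it is zero. By the Serre relations, if $e_i$ is nilpotent on $y$, then it is nilpotent on $e_jy$. Hence the $e_i$ are locally nilpotent on $V$, and so are the $f_i$. By Lemma \ref{sl2}(3), the set $\Pi\subseteq Q_+$ of weights of $V$ is stable under the affine involutions $\gamma\mapsto\gamma+h_i(\gamma)\alpha_i$. Their linear parts are the simple reflections of the Weyl group.

Each $\gamma_k$ is the image of $0$ under a product of these involutions. Let $\gamma$ be such an image. The inverse product sends $\gamma+\alpha_i$ and $\gamma-\alpha_i$ to two opposite real roots, only one of which is in $Q_+$. So $\gamma+\alpha_i$ and $\gamma-\alpha_i$ are not both in $\Pi$. If $h_i(\gamma)>0$, then $\gamma+\alpha_i\in\Pi$ by Lemma \ref{sl2}(3), and so $\gamma-\alpha_i\notin\Pi$. Similarly, if $h_i(\gamma)<0$, then $\gamma+\alpha_i\notin\Pi$. If $h_i(\gamma)=0$, the $i$th involution exchanges $\gamma+\alpha_i$ and $\gamma-\alpha_i$, so neither is in $\Pi$. We deduce two facts.
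\begin{itemize}
\item[(a)] $\gamma_k+\alpha_{i_k}\notin\Pi$, since $h_{i_k}(\gamma_k)\leq0$.
\item[(b)] $f_{i_k}^{b_k}e_{i_k}^{b_k}$ acts on $V_{\gamma_{k-1}}$ by a non-zero scalar. Indeed, if $b_k>0$, then $f_{i_k}$ kills this space and Lemma \ref{sl2}(2) applies.
\end{itemize}

Consider the linear form $\xi_k=\varepsilon\circ f_{i_1}^{b_1}\cdots f_{i_k}^{b_k}$ on $V$. It vanishes on all weight spaces except $V_{\gamma_k}$. Let $W_k$ be the span of the forms $\xi_k\circ y(e)$, for $y\in F$. By (a), $\xi_k\circ f_{i_k}=0$, so (\ref{ef}) gives $W_k\circ f_{i_k}\subseteq W_k$. By (b), $\xi_k\circ e_{i_k}^{b_k}$ is a non-zero multiple of $\xi_{k-1}$, so $W_{k-1}\subseteq W_k$. By induction, all the forms $\varepsilon\circ f_{i_1}^{c_1}\cdots f_{i_n}^{c_n}$ on $V$ belong to $W_n$. They therefore vanish on $V_\gamma$ unless $\gamma\leq\gamma_n$.

Set $\Omega=e_{i_n}^{b_n}\cdots e_{i_1}^{b_1}1$. By (b), $\xi_n(\Omega)\neq0$, so $\Omega\notin J_\bi$ by (\ref{kernel}). Each $e_j\Omega$ has weight $\gamma_n+\alpha_j$, so it lies in $J_\bi$. In view of (\ref{ad}), this is the required congruence for $x=E_j$, and the general case follows. \fin

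\begin{lem}\label{separate}
Let $C$ be a component of infinite type, let $\bi$ be a word in $C$, and let $\eta\in Q$ satisfy $\eta_C\neq0$. There exist $m\in\N^I$ supported on $C$, and a word $\bi'$ in $C$ beginning with $\bi$, such that $\vartheta^m(\eta)\chi(\eta,\gamma(\bi',m))\neq1$.
\end{lem}
\preuve Choose $p\in C$ such that $\alpha_p$ occurs in $\eta$, and set $m_i=\delta_{ip}$. Then $\vartheta^m(\eta)$ is not a root of unity. Prolong $\bi$ to an infinite word in $C$ in which each letter of $C$ occurs infinitely often. Let $C'$ be the set of letters $j$ such that $i_k=j$ and $b_k>0$ for infinitely many $k$.

If $C'$ were empty, the sequence $(\gamma_k)$ would stabilize at some $\gamma$ with $\langle\gamma,j\rangle\geq m_j$ for all $j\in C$. This would contradict (V), since $m_p=1$. If some $j\in C\setminus C'$ had a neighbour in $C'$, then $h_j(\gamma_k)$ would tend to $+\infty$, and this would force $j\in C'$. Thus $C'=C$.

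Suppose that $\vartheta^m(\eta)\chi(\eta,\gamma_k)=1$ for all large $k$. Comparing consecutive values of $k$, we see that $\chi(\eta,\alpha_j)$ is a root of unity for every $j\in C$. Then $\vartheta^m(\eta)$ is a root of unity, which is a contradiction. \fin

\subsection{Components of infinite type.}

\begin{prop}\label{infinite}
Let $C$ be a component of infinite type, and let $\varphi$ be a unipotent automorphism of $U$. Then $\varphi(E_j)=E_j$ for all $j\in C$, and $\varphi(U_{I\setminus C})=U_{I\setminus C}$.
\end{prop}
\preuve Set $B=U_{I\setminus C}$. Let $\widehat U$ and $\widehat B$ be the completions of $U$ and $B$ with respect to the degree. Unipotence makes sense for continuous automorphisms of $\widehat U$. For such a unipotent automorphism $\sigma$ and $\eta\in Q$, let $\sigma_\eta:U\to U$ be the component of $\sigma$ of weight $\eta$. Thus $\sigma_0=\id$, and the other non-zero components have $\hgt(\eta)\geq1$. We say that $\sigma$ is \emph{neutral below $n$} if $\sigma_\eta=0$ whenever $\eta_C\neq0$ and $\hgt(\eta)<n$. We say that it is \emph{neutral} if this holds for all $n$.

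\step{Step 1: $\varphi$ is the product of an inner automorphism of $\widehat U$ and a neutral one.} Suppose that $\sigma$ is neutral below $n\geq1$. Let $\eta$ satisfy $\eta_C\neq0$ and $\hgt(\eta)=n$. We have
$$\sigma_\eta(xy)=\sum_{\eta'+\eta''=\eta}\sigma_{\eta'}(x)\sigma_{\eta''}(y).$$
In a non-zero term, one of $\eta',\eta''$ has a non-zero $C$-part, and so has height at least $n$. The other one is then $0$. Hence $\sigma_\eta$ is a derivation. By Proposition \ref{inner}, it is the commutator with some $a_\eta\in U_\eta$. Set $u_n=1+\sum_\eta a_\eta$, a finite sum. Then $x\mapsto u_n^{-1}\sigma(x)u_n$ is neutral below $n+1$.

Start with $\varphi$, which is neutral below $1$, and iterate. The product $u=u_1u_2\cdots$ converges in $\widehat U$, and $\varphi(x)=u\sigma(x)u^{-1}$ with $\sigma$ neutral.

\step{Step 2: $\varphi(BJ)=BJ$ for every $Q$-graded ideal $J$ of $U_C$.} As $\sigma$ is neutral, we have $\sigma(B)\subseteq\widehat B$, and $\sigma(E_j)=z_jE_j$ for $j\in C$, where $z_j\in\widehat B$ has constant term $1$. Write $E_jz=\tau_j(z)E_j$ for $z\in\widehat B$. The $\tau_j$ are commuting automorphisms of $\widehat B$. For a word $\bj=(j_1,\dots,j_n)$ in $C$, we get
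$$\sigma(E_{j_1}\cdots E_{j_n})=z_\bj E_{j_1}\cdots E_{j_n},\qquad z_\bj=z_{j_1}\,\tau_{j_1}(z_{j_2})\,\tau_{j_1}\tau_{j_2}(z_{j_3})\cdots.$$

Let $j\neq k$ be in $C$. By (R1) and (R2), the monomials $E_j^aE_kE_j^b$ with $a+b=1-a_{jk}$ satisfy just one linear relation up to a scalar, and all its coefficients are non-zero. Apply $\sigma$ to this relation and use (R4). We find that the elements $z_\bj$ attached to these monomials are all equal. Comparing $a=0$ with $a=1$, and cancelling a common invertible factor on the right, we obtain $z_{(k,j)}=z_{(j,k)}$. Hence $z_\bj$ is unchanged when two adjacent letters of $\bj$ are exchanged. So $\sigma(x)\in\widehat Bx$ for every homogeneous $x\in U_C$.

Now $BJ$ is a graded ideal of $U$. Its closure is stable under $\sigma$, by what precedes, and under conjugation by $u$. This closure meets $U$ in $BJ$, so $\varphi(BJ)\subseteq BJ$. The same holds for $\varphi^{-1}$.

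\step{Step 3: $\varphi$ is neutral.} Suppose that $\varphi_\eta(x)\neq0$, with $x$ homogeneous and $\eta_C\neq0$. By Section \ref{feigin}, applied to $U_C$, there is a word $\bi$ in $C$ such that $\varphi_\eta(x)\notin BJ_\bi$. This remains true when $\bi$ is prolonged. So, by Lemma \ref{separate}, we may assume that the character $\tau=\vartheta^m\,\chi(\cdot,\gamma(\bi,m))$ satisfies $\tau(\eta)\neq1$, for some $m$ supported on $C$.

The algebra $R=U/BJ_\bi$ embeds in an iterated skew polynomial ring over $B$, so it is a domain. Let $\Omega\in U_C$ be given by Proposition \ref{normal}. Its image in $R$ is non-zero. Using (R4) for the elements of $B$, we have $y\Omega=\tau(y)\Omega y$ for all homogeneous $y\in R$.

Apply Step 2 to the ideals $J_\bi$ and $J_\bi+U_C\Omega$. We see that $\varphi$ induces a unipotent automorphism of $R$ which preserves $R\Omega$. By Lemma \ref{degree}, it fixes $\Omega$. Therefore $\varphi(x)\Omega=\tau(x)\Omega\varphi(x)$ in $R$. Taking homogeneous components, we get
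$$\tau(x)(\tau(\eta)-1)\,\Omega\,\varphi_\eta(x)=0\quad\mbox{in }R.$$
This is a contradiction.

\medskip
Thus $\varphi$ is neutral, and so is $\varphi^{-1}$. Hence $\varphi(B)=B$, and $\varphi(E_j)\in BE_j$ for $j\in C$. Lemma \ref{degree} completes the proof. \fin

\subsection{Components of finite type.}

For one parameter and a connected diagram, the next result is due to Yakimov \cite{Ya}.

\begin{prop}\label{finite}
If $A$ is of finite type and has no isolated vertex, then the identity is the only unipotent automorphism of $U$.
\end{prop}
\preuve We may assume that $\K$ is algebraically closed. Fix $i\in I$ and a unipotent automorphism $\varphi$.

\step{Step 1: a quantum torus.} For $\mathfrak g$ simple, the root vectors attached to a reduced word of the longest Weyl group element present $U_q^+(\mathfrak g)$ as a Cauchon--Goodearl--Letzter (CGL) extension (see \cite[Section 2.2]{Ya}). The word may begin with any letter, so the first variable may be any generator.

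On each component of $I$, we can write $q_j=q^{2d_j}$ for some $q$ depending on the component. So $U$ is obtained from a tensor product of one-parameter algebras by twisting the product by a bicharacter $p$ of $Q$. Such a twist multiplies $q_{jk}$ by $p(\alpha_j,\alpha_k)/p(\alpha_k,\alpha_j)$. Both operations preserve CGL extensions. Indeed, the twist multiplies the torus element attached to a variable of weight $\nu$ by the character $p(\nu,\cdot)/p(\cdot,\nu)$, which is trivial at $\nu$. Hence $U$ is a CGL extension for the torus $(\K^*)^I$, with first variable $E_i$.

By the results of Goodearl and Yakimov (see \cite[Theorems 4.3 and 4.6]{GY1} and \cite[Section 2.2]{GY2}), there exist homogeneous elements $y_1=E_i,y_2,\dots,y_s$ of $U$ and a subset $\Phi\subseteq\{1,\dots,s\}$ with the following properties.
\begin{itemize}
\item The $y_k^{\pm1}$ generate a quantum torus $T$ of rank $s$, and $U\subseteq T\subseteq\mathcal F:=\mathrm{Frac}(U)$.
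\item For $k\in\Phi$, the element $y_k$ is normal in $U$ and $Uy_k$ is completely prime.
\item The center $Z(T)$ lies in the subalgebra generated by the $y_k^{\pm1}$ with $k\in\Phi$.
\end{itemize}

Let $y^\mu$ $(\mu\in\Z^s)$ be the Laurent monomials, and set $\Lambda=\{\mu\mid y^\mu\in Z(T)\}$. Every $x\in T$ is a sum of elements $x_c$ indexed by the cosets $c\in\Z^s/\Lambda$, where $x_c\in Z(T)y^\mu$ for $\mu\in c$. Conjugation by monomials acts on the $x_c$ through distinct characters of $\Z^s$. So each $x_c$ is a $\K$-linear combination of conjugates of $x$. In particular, every non-zero ideal of $T$ contains a non-zero central element, and hence $Z(\mathcal F)=\mathrm{Frac}\,Z(T)$.

\step{Step 2: valuations.} Let $\mathcal V$ be the set of group homomorphisms $v:\mathcal F^*\to\mathbb R$ which vanish on $Z(\mathcal F)^*$ and satisfy $v(x+x')\leq\max(v(x),v(x'))$. A linear form $\ell$ on $\mathbb R^s$ which vanishes on $\Lambda$ defines an element $v_\ell\in\mathcal V$. For $x\in T$, the number $v_\ell(x)$ is the maximum of $\ell(\mu)$ over the monomials $y^\mu$ occurring in $x$.

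Every $v\in\mathcal V$ is of this form. Indeed, $v$ is invariant under conjugation, so $v(x_c)\leq v(x)$ for all $c$. Hence $v(x)=\max_cv(x_c)$, and $v=v_\ell$ with $\ell(\mu)=v(y^\mu)$.

Extend $\varphi$ to $\mathcal F$. If $v\in\mathcal V$, then $v'=v\circ\varphi$ is in $\mathcal V$ too. By unipotence, the monomial $y_k$ occurs in both $\varphi(y_k)$ and $\varphi^{-1}(y_k)$. Hence
$$v'(y_k)=v(\varphi(y_k))\geq v(y_k)=v'(\varphi^{-1}(y_k))\geq v'(y_k).$$
So $w=E_i^{-1}\varphi(E_i)\in T$ satisfies $v_\ell(w)=0$ for all $\ell$. Using $\ell$ and $-\ell$, we see that the exponents occurring in $w$ lie in $\mathbb R\Lambda$. Therefore $w$ is a Laurent polynomial in the $y_k$ with $k\in\Phi$.

\step{Step 3: conclusion.} Write $w=ad^{-1}$, where $a\in U$ and $d$ is a product of as few elements $y_k$ $(k\in\Phi)$ as possible. Suppose that $d=d'y_k$. Then $E_ia=\varphi(E_i)d\in Uy_k$. Since $i$ has a neighbour, (R1) shows that $E_i$ is not normal. So $E_i$ is not proportional to $y_k$, and for reasons of degree $E_i\notin Uy_k$. Hence $a\in Uy_k$, which contradicts the choice of $d$. Thus $w\in U$, and $\varphi(E_i)=E_i$ by Lemma \ref{degree}. \fin

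\section{Automorphism group of $U_\bq^+$ and isomorphisms.}

We can now prove the main result. Let $\bq'$ be a second matrix of the same kind, indexed by $I'$. We use primes for the objects attached to it.

\begin{theo}\label{main}
Assume that $I$ and $I'$ have no isolated vertex. The algebra isomorphisms $U_\bq^+\to U_{\bq'}^+$ are exactly the maps given by
$$E_i\mapsto\lambda_iE'_{\theta(i)}\qquad(i\in I),$$
where $\lambda_i\in\K^*$ and $\theta:I\to I'$ is a bijection such that $P'_{\theta(i)\theta(j)}=P_{ij}$ for all $i\neq j$.

In particular, $\aut(U_\bq^+)\simeq(\K^*)^I\rtimes\Gamma_\bq$, where $\Gamma_\bq$ is the group of permutations of $I$ which preserve the family $(P_{ij})$.
\end{theo}
\preuve These maps are clearly isomorphisms. Conversely, let $\varphi:U\to U'$ be an isomorphism. Each $\varphi D_i\varphi^{-1}$ is a derivation of $U'$, so its image lies in $U'_{\geq1}$ by Corollary \ref{linear}. As this derivation fixes $\varphi(E_i)$, we get $\varphi(E_i)\in U'_{\geq1}$. Hence $\varphi(U_{\geq1})=U'_{\geq1}$. Taking powers, $\varphi(U_{\geq n})=U'_{\geq n}$ for all $n$. So $\varphi$ has an associated graded isomorphism $g:U\to U'$.

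On $U'_{\geq1}/U'_{\geq2}$, the derivation $\varphi D_i\varphi^{-1}$ induces a projection with image $\K g(E_i)$. By Corollary \ref{linear}, this projection is diagonal in the basis $(E'_j)$. Hence $g(E_i)=\lambda_iE'_{\theta(i)}$ for some $\lambda_i\in\K^*$ and some bijection $\theta$. By (R1), $P'_{\theta(i)\theta(j)}=P_{ij}$.

Finally, $g^{-1}\varphi$ is a unipotent automorphism of $U$. Apply Proposition \ref{infinite} to the components of infinite type one after another, and then Proposition \ref{finite} to what remains. We obtain $g^{-1}\varphi=\id$. \fin

For the one-parameter algebras, this gives the Kac--Moody form of the Andruskiewitsch--Dumas conjecture.

\begin{cor}\label{KM}
Let $\mathfrak g$ be a symmetrizable Kac--Moody algebra whose diagram has no isolated vertex. Let $\K$ be any field, and let $q\in\K^*$ be an element which is not a root of unity. Then
$$\aut(U_q^+(\mathfrak g))\simeq(\K^*)^I\rtimes\Gamma,$$
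where $\Gamma$ is the group of permutations of $I$ which preserve $(a_{ij})$ and $(d_i)$. If the diagram is connected, then $\Gamma$ is the full symmetry group of the Cartan matrix.

Moreover, among the algebras considered here, the isomorphism class of $U_q^+(\mathfrak g)$ determines the Cartan matrix of $\mathfrak g$ up to a permutation of the vertices.
\end{cor}
\preuve The polynomial $P_{ij}$ has degree $1-a_{ij}$. So the bijections $\theta$ of Theorem \ref{main} preserve the Cartan matrices, which proves the last statement. If $j$ is a neighbour of $i$, the roots of $P_{ij}(X,1)$ determine their ratio $q^{2d_i}$ up to inversion. Hence every $\theta\in\Gamma_\bq$ preserves the positive integers $d_i$, and $\Gamma_\bq=\Gamma$. For a connected diagram, $(d_i)$ is determined by $A$ up to a common factor, so it is preserved by every symmetry of $A$. \fin

\begin{rem}\label{sharp}\rm
Neither of the two hypotheses of Corollary \ref{KM} can be dropped.

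If $i$ is an isolated vertex, then $E_i$ is a central polynomial variable, and $E_i\mapsto E_i+1$ defines an automorphism.

Next, take $\mathfrak g$ of type $B_2$, and suppose that $q^2$ has finite order $\ell$. As in \cite{La}, set $E_3=E_1E_2-q^2E_2E_1$ and $z=E_2E_3-q^2E_3E_2$. The Serre relations read $E_1E_3=q^{-2}E_3E_1$ and $E_2z=zE_2$, and they imply that $z$ is central. Consider the assignment
$$E_1\mapsto E_1,\qquad E_2\mapsto E_2+E_3^{\ell-1}.$$
It fixes $E_3$, because $E_1E_3^{\ell-1}=q^2E_3^{\ell-1}E_1$. It sends $z$ to $z+(1-q^2)E_3^\ell$. This element is central, because $E_1$ commutes with $E_3^\ell$ and
$$(1-q^2)(E_2E_3^\ell-E_3^\ell E_2)=(1-q^{2\ell})E_3^{\ell-1}z=0.$$
So the assignment defines an automorphism, whose inverse is given by $E_2\mapsto E_2-E_3^{\ell-1}$. Thus (\ref{conj}) fails in type $B_2$ at every root of unity. We do not determine the automorphism groups at roots of unity.
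\end{rem}

\end{document}
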